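\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{palatino}
\usepackage[colorlinks=false]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Direct Splitting Theorem\\ for the Baum--Connes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nishikawa's theorem that a Kasparov cycle with property $(\gamma)$ splits the Baum--Connes assembly map for all coefficients. The Meyer--Nest localization theory in the original proof is replaced by the Yoneda lemma and the Green--Julg theorem for the single algebra $C_0(\underline{E}G)$. Both composites of the assembly map with the $(\gamma)$-morphism are multiplication by the class of the cycle, and this class acts unipotently on the left-hand side of the conjecture. It need not act as the identity there: for the Klein bottle group, two of the three assertions of the theorem fail as originally stated. We prove them for all cycles with an explicit correction factor, and we determine exactly when this factor can be omitted.
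\end{abstract}

\section{Introduction}

Let $G$ be a second countable, locally compact group whose universal proper $G$-space has a co-compact model $E$. For a separable $G$-$C^*$-algebra $A$, the conjecture of Baum, Connes and Higson \cite{BCH94} concerns the bijectivity of the assembly map
\[
\mu_A\colon KK^G_*(C_0(E),A)\to K_*(A\rtimes_rG).
\]
It sends a class $z$ to $z_*[p]$, where $p\in C_0(E)\rtimes_rG$ is a cut-off projection. Its source and target are modules over the ring $R(G)=KK^G(\C,\C)$.

The classical way to split $\mu_A$, due to Kasparov \cite{Kas88}, is to construct an element $\gamma\in R(G)$ together with a factorization of it through a proper algebra. Nishikawa \cite{Nis19} found that the factorization can be replaced by a condition on a single cycle $(H,T)$, called property $(\gamma)$ (see Definition \ref{def_gamma}). Such a cycle gives an explicit map, the $(\gamma)$-morphism
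\[
\nu_A\colon K_*(A\rtimes_rG)\to KK^G_*(C_0(E),A).
\]
This direct splitting method has since been
\begin{itemize}
\item applied to groups acting on CAT(0)-cubical spaces \cite{BGHN19} and to Spanier--Whitehead duality \cite{NP19};
\item extended to groups with no co-compact $E$ \cite{Nis19b}, and reformulated in terms of localization algebras \cite{Nis21}.
\end{itemize}
An exposition is given in \cite[Section 9]{Val26}. In this article we give a short proof of its main theorem, in the following form.

\begin{theorem*}(See Theorem \ref{thm_main}) Let $x\in R(G)$ be the class of a cycle with property $(\gamma)$. Then $(1-x)^n[p]=0$ for some $n\geq1$. For any such $n$, put $q=\sum_{i=0}^{n-1}(1-x)^i$. For every separable $G$-$C^*$-algebra $A$:
\begin{enumerate}[(i)]
\item $\mu_A$ is split-injective;
\item $q\,\nu_A$ is a left inverse of $\mu_A$;
\item $\mu_A$ is an isomorphism if and only if $qx$ acts as the identity on $K_*(A\rtimes_rG)$.
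\end{enumerate}
\end{theorem*}

\begin{corollary*}(See Corollary \ref{cor_main}) If $x$ acts as the identity on $K_*(A\rtimes_rG)$, for instance if $x=1$, then $\mu_A$ is an isomorphism with inverse $\nu_A$.
\end{corollary*}

Call the cycle \emph{normalized} if $x[p]=[p]$. This holds whenever $x$ is an idempotent, such as Kasparov's $\gamma$. For a normalized cycle we can take $n=1$ and $q=1$, and the theorem is then exactly \cite[Theorem 5.4]{Nis19}. In that paper (ii) and (iii) are asserted with $q=1$ for \emph{every} cycle with property $(\gamma)$. We do not prove this, because it is false.

\begin{theorem*}(See Corollary \ref{cor_sharp} and Theorem \ref{thm_example}) Each of (ii) and (iii), with $q$ replaced by $1$, holds for all $A$ if and only if the cycle is normalized. The fundamental group of the Klein bottle has a cycle with property $(\gamma)$ which is not normalized.
\end{theorem*}

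The discrepancy arises at the end of the proof of \cite[Proposition 5.3]{Nis19}. There, an element of $R(G)$ which restricts to $1$ on all compact subgroups is said to act as the identity on $KK^G_*(C_0(E),A)$. The theory of Meyer and Nest \cite[Corollary 7.2]{MN06} shows only that it acts invertibly. The strong Novikov conjecture (i) and the corollary above, which is what \cite{BGHN19} uses, hold as originally stated.

The original proof first shows that $\mu_A\nu_A=x$. To compute $\nu_A\mu_A$, it replaces each $A$ by its Meyer--Nest approximation, whose existence comes from Brown representability in the triangulated category $KK^G$. It then uses the Baum--Connes isomorphism for all these approximations, and calls on the localization theory again for the action of $x$. We observe instead that the left-hand side of the conjecture is represented by $C_0(E)$, so that a natural endomorphism of it is determined by its value on the identity of $C_0(E)$. By the Green--Julg theorem for this one commutative algebra, the value can be read off in $K_0(C_0(E)\rtimes_rG)$. There, the formula for $\nu_A\mu_A$ takes one line, and the unipotence of $x$ follows from a finite cover of $E$. No triangulated categories, Dirac morphisms or auxiliary coefficient algebras are needed, and no result of \cite{Nis19} is assumed.

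The $(\gamma)$-morphism, the reduction of its naturality to $*$-homomorphisms, and the isometry that computes $\mu_A\nu_A$ are Nishikawa's \cite[Sections 4 and 5]{Nis19}; see also \cite[Section 1.2]{Nis19b}. We write these steps out for all $G$ and $A$, including non-unimodular groups. The covering argument in Section \ref{sec_unipotent} adapts the classical proof of nilpotence in topological $K$-theory (compare \cite{Seg68}).

\section{Property $(\gamma)$}

The space $E$ is second countable and locally compact. Coefficient algebras are separable and trivially graded. We integrate over $G$ with respect to a left Haar measure, with modular function $\Delta$, so that
\begin{equation}\label{eq_haar}
\int f(sh)\,ds=\Delta(h)^{-1}\!\int f(s)\,ds,\qquad \int f(s^{-1})\Delta(s)^{-1}ds=\int f(s)\,ds.
\end{equation}
A cut-off function is a non-negative $c\in C_c(E)$ with $\int g(c)^2dg=1$. The associated projection $p\in C_0(E)\rtimes_rG$ is
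\[
p(g)=\Delta(g)^{-1/2}\,c\,g(c).
\]
Its $K$-theory class $[p]$ is independent of $c$.

As in \cite{Kas88}, a cycle $(H,T)$ for $R(G)$ consists of a separable graded Hilbert space $H$, an even unitary representation $U$ of $G$, and an odd, bounded, self-adjoint operator $T$. The operators $1-T^2$ and $g(T)-T$ must be compact, and $g\mapsto g(T)=U_gTU_g^*$ must be norm-continuous.

\begin{definition}(\cite[Definition 2.2]{Nis19})\label{def_gamma} The cycle $(H,T)$ has \emph{property $(\gamma)$} if
\begin{enumerate}[(i)]
\item its class restricts to $1\in R(K)$ for each compact subgroup $K\subset G$, and
\item $H$ carries an even, non-degenerate, equivariant representation of $C_0(E)$ such that
\begin{enumerate}
\item[(ii.i)] $g\mapsto[g(\phi),T]$ lies in $C_0(G,K(H))$ for each $\phi\in C_0(E)$;
\item[(ii.ii)] for some cut-off function $c$, the strong integral $T'=\int g(c)Tg(c)\,dg$ differs from $T$ by a compact operator.
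\end{enumerate}
\end{enumerate}
\end{definition}

A morphism $\theta\in KK^G(A,A')$ induces maps on both sides of the conjecture: the Kasparov product with $\theta$ on the left, and with its descent $j^G_r(\theta)$ on the right. We denote both by $\theta_*$. An element $y\in R(G)$ acts on either side as $\sigma_A(y)_*$, where $\sigma_A(y)=y\otimes 1_A$. Since the exterior product is commutative, every $\theta_*$ is $R(G)$-linear.

All our constructions are compatible with replacing $A$ by $C_0(\R)\otimes A$, so we give proofs in degree zero. Write $\mathrm{id}$ for the unit of $KK^G(C_0(E),C_0(E))$. For $z\in KK^G(C_0(E),A)$ we have
\begin{equation}\label{eq_yoneda}
z=z_*(\mathrm{id}),\qquad \mu_A(z)=z_*[p].
\end{equation}
In particular, $\mu$ commutes with every $\theta_*$ and is $R(G)$-linear.

Beyond the basic properties of $KK^G$ in \cite{Kas88}, we use two general theorems. The first is the generalized Green--Julg theorem for the proper algebra $C_0(E)$. It holds for every $G$, whether or not a cycle with property $(\gamma)$ exists.

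\begin{theorem}(\cite{CEM01}; for discrete groups, \cite[Theorem 13.1]{GHT00})\label{thm_GJ}
The map $\mu_{C_0(E)}$ is an isomorphism.
\end{theorem}

Only its injectivity is needed for Theorem \ref{thm_main}.

\begin{theorem}(\cite[Theorem 6.5]{Mey00})\label{thm_Meyer}
Every morphism in $KK^G$ is a composite of equivariant $*$-homomorphisms and of inverses of equivariant $*$-homomorphisms that are invertible in $KK^G$.
\end{theorem}

\section{The Action of $R(G)$: Unipotence}\label{sec_unipotent}

\begin{lemma}\label{lem_detect} If $y\in R(G)$ and $y[p]=0$, then $y$ acts as zero on $KK^G_*(C_0(E),A)$ for every $A$.
\end{lemma}
\begin{proof} We have $\mu_{C_0(E)}(y\,\mathrm{id})=y[p]=0$, so $y\,\mathrm{id}=0$ by Theorem \ref{thm_GJ}. Hence $yz=z_*(y\,\mathrm{id})=0$ for every $z$.
\end{proof}

Call a $G$-space \emph{induced} if it has an equivariant map to $G/K$ for some compact subgroup $K$. A proper $G$-space is covered by induced invariant open sets. This is part of the definition in \cite{BCH94}; see \cite{CEM01} for its agreement with the usual one. For the co-compact space $E$, finitely many such sets suffice.

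\begin{proposition}\label{prop_nilpotent} Suppose that $y\in R(G)$ restricts to zero on every compact subgroup. If a second countable, locally compact, proper $G$-space $X$ is covered by $n$ induced invariant open sets, then $y^n$ acts as zero on $K_0(C_0(X)\rtimes_rG)$.
\end{proposition}
\begin{proof} For $n=1$ we have $X=G\times_KS$, where $S$ is the fiber over the base point of $G/K$. Represent $y$ by $(H,F)$, with $F$ made $K$-invariant by averaging. Kasparov's induction homomorphism \cite[Section 3]{Kas88} takes $\sigma_{C_0(S)}(y|_K)$ to the cycle on $C_0(X,H)$ whose operator is $g(F)$ over $gS$. This is a locally compact perturbation of the constant operator $F$, so its class is $\sigma_{C_0(X)}(y)$. As $y|_K=0$, we get $\sigma_{C_0(X)}(y)=0$.

For $n>1$, let $O$ be one of the open sets. Full and reduced crossed products agree for proper actions, so
\[
K_0(C_0(O)\rtimes_rG)\to K_0(C_0(X)\rtimes_rG)\to K_0(C_0(X\setminus O)\rtimes_rG)
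\]
is an exact sequence of $R(G)$-modules. By induction, $y$ annihilates the first term and $y^{n-1}$ annihilates the last. So $y^n$ annihilates the middle one.
\end{proof}

\section{$(\gamma)$-morphism}

From now on $(H,T)$ has property $(\gamma)$ and $x$ is its class. Let $G$ act on the Hilbert $A$-module $L^2(G,H\otimes A)$ by $(g\xi)(s)=g(\xi(g^{-1}s))$. For $\phi\in C_0(E)$, $a\in A$ and $h\in G$, define
\begin{equation}\label{eq_ops}
\begin{aligned}
(\phi\xi)(s)&=\phi\,\xi(s), & (\tilde T\xi)(s)&=s(T)\,\xi(s),\\
(\rho(a)\xi)(s)&=s(a)\,\xi(s),\qquad & (\rho_h\xi)(s)&=\Delta(h)^{1/2}\xi(sh).
\end{aligned}
\end{equation}
The second row is the right regular representation $\rho$ of $A\rtimes_rG$. It commutes with $C_0(E)$ and with $G$. The operator $\tilde T$ also commutes with $G$.

\begin{proposition}\label{prop_cycle} The operators \eqref{eq_ops} form a Kasparov cycle, and so define a class
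\[
\tau_A\in KK^G\bigl(C_0(E)\otimes(A\rtimes_rG),A\bigr),
\]
where $G$ acts trivially on $A\rtimes_rG$.
\end{proposition}
\begin{proof} Let $\phi\in C_0(E)$ and $b\in C_c(G,A)$. We must show that
\[
(1-\tilde T^2)\phi\rho(b),\qquad [\tilde T,\phi]\rho(b),\qquad \phi[\tilde T,\rho(b)]
\]
are compact. Each has the form $\int k_h\,\rho(b(h))\rho_h\,dh$, where $k_h$ is multiplication by the function whose value at $s$ is, respectively,
\[
s(1-T^2)\phi,\qquad s\bigl([T,s^{-1}(\phi)]\bigr),\qquad \phi\,s\bigl(T-h(T)\bigr).
\]
These functions lie in $C_0(G,K(H))$ and depend norm-continuously on $h$. For the second, this is (ii.i). For the others, properness and non-degeneracy imply that $s^{-1}(\phi)\to0$ strongly as $s\to\infty$. Hence $\|\phi\,s(k)\|=\|s^{-1}(\phi)k\|\to0$ for every compact operator $k$, and likewise $\|s(k)\phi\|\to0$.

Cutting off in $s$, we see that the three operators are norm limits of integral operators with kernels in $C_c(G\times G,K(H)\otimes A)$. They are therefore compact.
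\end{proof}

\begin{definition}(\cite[Definition 4.3]{Nis19}) The \emph{$(\gamma)$-morphism} is given by
\[
\nu_A(k)=k\otimes_{A\rtimes_rG}\tau_A\qquad\text{for } k\in K_*(A\rtimes_rG).
\]
\end{definition}

\begin{proposition}\label{prop_natural} For every $\theta\in KK^G(A,A')$ we have $\nu_{A'}\theta_*=\theta_*\nu_A$.
\end{proposition}
\begin{proof} The morphisms with this property are closed under composition and inversion. By Theorem \ref{thm_Meyer}, we may assume that $\theta$ is an equivariant $*$-homomorphism. Then $A$ acts by compact operators on the $G$-Hilbert $C([0,1],A')$-module
\[
M=\{m\in C([0,1],A') : m(0)\in\overline{\theta(A)A'}\}.
\]
By the proof of Proposition \ref{prop_cycle}, the formulas \eqref{eq_ops} define a cycle on $L^2(G,H\otimes M)$. It is a homotopy from the push-forward of $\tau_A$ along $\theta$ to the pull-back of $\tau_{A'}$ along $1\otimes(\theta\rtimes_r1)$. Now take the product with $k\in K_*(A\rtimes_rG)$.
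\end{proof}

\section{The Main Results}

\begin{proposition}\label{prop_munu} For all $k\in K_*(A\rtimes_rG)$ we have $\mu_A\nu_A(k)=xk$.
\end{proposition}
\begin{proof} Put $B=A\rtimes_rG$, with canonical unitary multipliers $u_g$. Descent is multiplicative and $G$ acts trivially on $B$, so
\[
\mu_A\nu_A(k)=k\otimes_B\bigl([p]\otimes_{C_0(E)\rtimes_rG}j^G_r(\tau_A)\bigr).
\]
We show that the class in parentheses is $j^G_r(\sigma_A(x))$. We use the cut-off function $c$ of (ii.ii) to define $p$.

Recall that descent replaces a Hilbert $A$-module $\mathcal E$ by $\mathcal E\otimes_AB$, on which $g\in G$ acts as $g\otimes u_g$. Thus $j^G_r(\sigma_A(x))$ is represented by the operator $T$ on $H\otimes B$, where $A$ acts by left multiplication and $u_g$ acts as $V_g=U_g\otimes u_g$. Similarly, $j^G_r(\tau_A)$ is represented by $\tilde T$ on $L^2(G,H\otimes B)$, where $B$ acts by the formulas \eqref{eq_ops} and $p$ acts by
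\[
(p\xi)(s)=\int\Delta(g)^{-1/2}\,c\,V_g\,c\,\xi(g^{-1}s)\,dg.
\]
Taking the product with $[p]$ compresses this cycle to the range of $p$.

Define $W\colon H\otimes B\to L^2(G,H\otimes B)$ and its adjoint by
\[
(W\eta)(s)=\Delta(s)^{-1/2}\,cV_s\eta,\qquad W^*\xi=\int\Delta(t)^{-1/2}\,V_t^{-1}c\,\xi(t)\,dt,
\]
initially for $\eta\in C_c(E)(H\otimes B)$ and $\xi\in C_c(G,H\otimes B)$. Since $cV_s=V_s\,s^{-1}(c)$, the second identity in \eqref{eq_haar} gives
\[
W^*W=\int s(c)^2ds=1,\qquad W^*\tilde TW=\int s(c)Ts(c)\,ds=T'.
\]
So $W$ extends to an adjointable isometry. The substitution $t=g^{-1}s$, for which $dt=\Delta(s)\Delta(g)^{-1}dg$, gives
\[
(WW^*\xi)(s)=\int\Delta(st)^{-1/2}\,c\,V_{st^{-1}}\,c\,\xi(t)\,dt=(p\xi)(s).
\]
Finally, $\rho(a)W=Wa$ because $s(a)V_s=V_sa$, and $\rho_hW=WV_h$ because $V_{sh}=V_sV_h$.

Hence $W$ identifies the compressed cycle with the descent of $\sigma_A(H,T')$. By (ii.ii), the cycle $(H,T')$ represents $x$.
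\end{proof}

\begin{proposition}\label{prop_numu} For all $z\in KK^G_*(C_0(E),A)$ we have $\nu_A\mu_A(z)=xz$.
\end{proposition}
\begin{proof} By Proposition \ref{prop_munu}, the elements $\nu_{C_0(E)}[p]$ and $x\,\mathrm{id}$ have the same image $x[p]$ under $\mu_{C_0(E)}$. By Theorem \ref{thm_GJ} they are equal. Using \eqref{eq_yoneda} and Proposition \ref{prop_natural}, we get
\[
\nu_A\mu_A(z)=\nu_A(z_*[p])=z_*(\nu_{C_0(E)}[p])=z_*(x\,\mathrm{id})=xz.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_main} Let $x$ be the class of a cycle with property $(\gamma)$. Then $(1-x)^n[p]=0$ for some $n\geq1$. For any such $n$, put $q=\sum_{i=0}^{n-1}(1-x)^i$. For every separable $G$-$C^*$-algebra $A$:
\begin{enumerate}[(i)]
\item $\mu_A$ is split-injective;
\item $q\,\nu_A$ is a left inverse of $\mu_A$;
\item $\mu_A$ is an isomorphism if and only if $qx$ acts as the identity on $K_*(A\rtimes_rG)$.
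\end{enumerate}
\end{theorem}
\begin{proof} Proposition \ref{prop_nilpotent}, with $y=1-x$ and $X=E$, provides $n$. By Lemma \ref{lem_detect}, the element $qx=1-(1-x)^n$ acts as the identity on $KK^G_*(C_0(E),A)$. So Proposition \ref{prop_numu} gives (ii), and hence (i).

A map with a left inverse is bijective if and only if that left inverse is also a right inverse. By Proposition \ref{prop_munu}, $\mu_A\circ q\,\nu_A$ is multiplication by $qx$. This proves (iii).
\end{proof}

\begin{corollary}\label{cor_main} The map $\mu_A$ is an isomorphism if and only if $x$ acts surjectively on $K_*(A\rtimes_rG)$. If $x$ acts as the identity there, then $\nu_A$ is the inverse of $\mu_A$.
\end{corollary}
\begin{proof} If $\mu_A$ is an isomorphism, then $x$ acts invertibly by (iii). The other statements follow from $\mu_A\nu_A=x$ and the injectivity of $\mu_A$.
\end{proof}

\begin{corollary}\label{cor_sharp} For a cycle with property $(\gamma)$, the following are equivalent.
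\begin{enumerate}[(a)]
\item The cycle is normalized, that is, $x[p]=[p]$.
\item For every $A$, the map $\nu_A$ is a left inverse of $\mu_A$.
\item For every $A$, the map $\mu_A$ is an isomorphism if and only if $x$ acts as the identity on $K_*(A\rtimes_rG)$.
\end{enumerate}
They hold if $x$ is an idempotent. If (a) fails, then (b) and (c) both fail for $A=C_0(E)$.
\end{corollary}
\begin{proof} Given (a), take $n=1$ in Theorem \ref{thm_main} to obtain (b) and (c). Conversely, let $A=C_0(E)$. Then (b) gives $x\,\mathrm{id}=\mathrm{id}$ by Proposition \ref{prop_numu}, and applying $\mu_A$ yields (a). Likewise (c) yields (a) by Theorem \ref{thm_GJ}. If $x$ is an idempotent, then $(1-x)[p]=(1-x)^n[p]=0$.
\end{proof}

\section{Unbounded Cycles and a Counterexample}

This section is not needed for the proofs above. It shows that the factor $q$ cannot be removed from Theorem \ref{thm_main}. Let $G=\langle a,b\mid aba^{-1}=b^{-1}\rangle$ be the fundamental group of the Klein bottle. It is torsion-free, and it acts freely, isometrically and co-compactly on $E=\R^2$ by
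\[
a(v_1,v_2)=(v_1+1,-v_2),\qquad b(v_1,v_2)=(v_1,v_2+1).
\]
Let $H$ be the space of square-integrable differential forms on $\R^2$. Let $D=d_f+d_f^*$, where $d_f=d+df\wedge$ and $f(v)=|v|^2/2$. Up to a constant matrix, $D^2$ is the harmonic oscillator. The operator $D$ is essentially self-adjoint on compactly supported smooth forms, has compact resolvent, and has kernel spanned by the $0$-form $e^{-f}$. Put $T=D(1+D^2)^{-1/2}$.

The next lemma is a case of \cite[Example 6.2]{Nis19}. We include a proof for completeness.

\begin{lemma}\label{lem_witten} The pair $(H,T)$ is a cycle with property $(\gamma)$.
\end{lemma}
\begin{proof} Let $D_1$ be a self-adjoint operator on some Hilbert space, and put $T_1=D_1(1+D_1^2)^{-1/2}$. Suppose that a bounded operator $V$ maps the domain of $D$ into that of $D_1$, and that $D_1V-VD$ is bounded. With $\omega=\sqrt{1+\lambda^2}$, we have
\[
T_1V-VT=-\frac1\pi\sum_{\pm}\int_0^\infty(D_1\pm i\omega)^{-1}(D_1V-VD)(D\pm i\omega)^{-1}d\lambda .
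\]
The integrand is compact with norm $O(\omega^{-2})$, so $T_1V-VT$ is compact.

Taking $V=1$ and $D_1=g(D)$ shows that $g(T)-T$ is compact. So $(H,T)$ is a cycle. It has index $1$ and $G$ has no non-trivial compact subgroup, which gives condition (i).

Next, for $\phi\in C_c^\infty(\R^2)$, let $V\colon H\to\ell^2(G,H)$ have components $g(\phi)$, and let $D_1=1\otimes D$. The components of $D_1V-VD$ are the Clifford multiplications by $d(g(\phi))$. They are uniformly bounded and their supports have bounded overlap, so $D_1V-VD$ is bounded. Thus $(1\otimes T)V-VT$ is compact. Its components $[T,g(\phi)]$ are therefore compact and tend to zero in norm, which gives (ii.i) by density. When $\phi=c$ is a smooth cut-off function, multiplying on the left by $V^*$ gives (ii.ii).
\end{proof}

Let $\chi$ be the character of $G$ with $\chi(a)=1$ and $\chi(b)=-1$.

\begin{theorem}\label{thm_example} The cycles $(H,T)$ and $(H\otimes\chi,T)$ both have property $(\gamma)$, and at least one of them is not normalized. For that cycle and $A=C_0(\R^2)$, the map $\mu_A$ is an isomorphism, but $\nu_A$ is not a left inverse of it, and the cycle does not act as the identity on $K_0(A\rtimes_rG)$.
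\end{theorem}
\begin{proof} Twisting by $\chi$ changes neither the index nor the conjugation action of $G$ on operators. So it preserves property $(\gamma)$. The two classes are $x$ and $\chi x$. If both cycles were normalized, we would have $\chi[p]=\chi x[p]=[p]$.

The Morita equivalence $K_0(C_0(E)\rtimes_rG)\cong K^0(E/G)$ takes $[p]$ to the trivial line bundle and $\chi[p]$ to the flat line bundle $L=E\times_G\C_\chi$. So $L$ would be stably trivial, and hence trivial, by taking determinants. This would give a continuous map $F\colon\R^2\to S^1$ with $F(gv)=\chi(g)F(v)$.

Write $F=e^{2\pi i\vartheta}$ with $\vartheta$ real and continuous. Then $m(g)=\vartheta(gv)-\vartheta(v)$ is a half-integer or an integer, so it does not depend on $v$. It defines a homomorphism $m\colon G\to\R$ with $e^{2\pi im}=\chi$. Since $b$ is conjugate to $b^{-1}$, we get $m(b)=0$. This contradicts $\chi(b)=-1$.

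The remaining assertions follow from Theorem \ref{thm_GJ} and Corollary \ref{cor_sharp}.
\end{proof}

\begin{thebibliography}{BGHN19}

\bibitem[BCH94]{BCH94}
P.~Baum, A.~Connes and N.~Higson.
\newblock Classifying space for proper actions and $K$-theory of group $C^*$-algebras.
\newblock In {\em $C^*$-algebras: 1943--1993}, Contemp. Math. 167, pages 240--291. Amer. Math. Soc., 1994.

\bibitem[BGHN19]{BGHN19}
J.~Brodzki, E.~Guentner, N.~Higson and S.~Nishikawa.
\newblock On the Baum--Connes conjecture for groups acting on CAT(0)-cubical spaces.
\newblock arXiv:1908.10485, 2019.

\bibitem[CEM01]{CEM01}
J.~Chabert, S.~Echterhoff and R.~Meyer.
\newblock Deux remarques sur l'application de Baum--Connes.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 332(7):607--610, 2001.

\bibitem[GHT00]{GHT00}
E.~Guentner, N.~Higson and J.~Trout.
\newblock Equivariant $E$-theory for $C^*$-algebras.
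\newblock {\em Mem. Amer. Math. Soc.}, 148(703), 2000.

\bibitem[Kas88]{Kas88}
G.~G. Kasparov.
\newblock Equivariant $KK$-theory and the Novikov conjecture.
\newblock {\em Invent. Math.}, 91(1):147--201, 1988.

\bibitem[Mey00]{Mey00}
R.~Meyer.
\newblock Equivariant Kasparov theory and generalized homomorphisms.
\newblock {\em $K$-Theory}, 21(3):201--228, 2000.

\bibitem[MN06]{MN06}
R.~Meyer and R.~Nest.
\newblock The Baum--Connes conjecture via localisation of categories.
\newblock {\em Topology}, 45(2):209--259, 2006.

\bibitem[Nis19a]{Nis19}
S.~Nishikawa.
\newblock Direct splitting method for the Baum--Connes conjecture.
\newblock {\em J. Funct. Anal.}, 277, 2019. Statements and numbering are quoted from arXiv:1808.08298.

\bibitem[Nis19b]{Nis19b}
S.~Nishikawa.
\newblock Proper Kasparov cycles and the Baum--Connes conjecture.
\newblock arXiv:1909.07844, 2019.

\bibitem[Nis21]{Nis21}
S.~Nishikawa.
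\newblock Crossed product approach to equivariant localization algebras.
\newblock arXiv:2108.11235, 2021.

\bibitem[NP19]{NP19}
S.~Nishikawa and V.~Proietti.
\newblock Groups with Spanier--Whitehead duality.
\newblock arXiv:1908.03749, 2019.

\bibitem[Seg68]{Seg68}
G.~Segal.
\newblock Equivariant $K$-theory.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 34:129--151, 1968.

\bibitem[Val26]{Val26}
A.~Valette.
\newblock The Baum--Connes conjecture: a concise course.
\newblock arXiv:2610.01802, 2026.

\end{thebibliography}

\end{document}
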